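\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZM}{\mathcal{ZM}}
\newcommand{\Diff}{\operatorname{Diff}^{\infty}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\lcs}{\operatorname{lcs}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vv}{\mathbf v}
\newcommand{\EE}{\mathsf E}

\begin{document}

\title[Non-classifiability of mixing diffeomorphisms]{A short proof of the non-classifiability of zero-entropy mixing diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

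\begin{abstract}
Gerber and Kunde proved that isomorphism and Kakutani equivalence are complete analytic relations on the zero-entropy mixing automorphisms of a standard probability space, and also on those that are volume-preserving $C^\infty$ diffeomorphisms of $\T^5$. We give a short direct proof that uses no earlier anti-classification theorem from ergodic theory.

To each countable graph we assign, continuously, a zero-entropy mixing diffeomorphism of $\T^5$. Isomorphic graphs give isomorphic diffeomorphisms, and non-isomorphic graphs give diffeomorphisms that are not Kakutani equivalent. The main point is that a Kakutani equivalence between two of these maps can alter only finitely many digits of a certain coordinate.
\end{abstract}

\subjclass[2020]{Primary 37A35; Secondary 37A20, 37A25, 37C40, 03E15}
\keywords{Mixing, isomorphism, Kakutani equivalence, complete analytic, graph isomorphism, smooth ergodic theory}

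\maketitle

\section{Introduction}

J.~von Neumann \cite{N32} asked for a classification of the ergodic automorphisms of a standard non-atomic probability space. Two automorphisms are \emph{isomorphic}, $S\cong T$, if an invertible measure-preserving map conjugates one to the other. Two ergodic automorphisms are \emph{Kakutani equivalent}, $S\sim T$, if they have isomorphic first return maps to some sets of positive measure. The group $\mathcal X$ of all automorphisms is Polish in the weak topology, so one can ask whether these relations are Borel subsets of $\mathcal X\times\mathcal X$. A negative answer excludes any classification in which invariants are computed and compared in a Borel way.

G.~Hjorth \cite{H01} showed that isomorphism is not Borel on $\mathcal X$, and M.~Foreman, D.~Rudolph, and B.~Weiss \cite{FRW11} showed that it is complete analytic on the ergodic automorphisms. Foreman and Weiss \cite{FW22} carried this over to diffeomorphisms of $\T^2$. M.~Gerber and P.~Kunde \cite{GK25} proved the corresponding theorems for Kakutani equivalence. Both relations were then treated for weakly mixing systems \cite{Ku23}, for K-systems \cite{GKK}, and finally for zero-entropy mixing systems \cite{GKM}. The last result is our subject.

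The proof in \cite{GKM} forms a mixing special flow over the product of a transformation from \cite{GK25} with a toral translation. The extra factor then has to be cancelled from a Kakutani equivalence. For this, the long construction of \cite{GK25} is reopened, its parameters are adjusted, and its coding estimates are extended to products, separately for even and uneven equivalences. The smooth case also needs the circular systems of \cite{FW19}, an isotopy from \cite{GKK}, and a modification of the proof of B.~Fayad's mixing theorem \cite{Fa02}.

Our proof depends on none of these results. Its inputs are the classical facts listed in Section~\ref{sec:prelim}. It is short because the source of complexity is kept apart from the dynamics. First, a few lines of algebra encode a graph in an action of a group $\Gamma$ of rational rotations, on a space that has a circle coordinate $y$. Next, a single construction turns \emph{every} ergodic action of this kind into a zero-entropy mixing automorphism. Along its orbits, the $n$th digit of $y$ runs cyclically through its values at a speed set by the $(n+1)$st digit. A Kakutani equivalence rescales long times by an asymptotically constant factor, so it cannot confuse two of these speeds. It therefore preserves all but finitely many digits, and this makes it an isomorphism of the $\Gamma$-actions. Only one estimate on matching strings is needed, and the graph plays no part in it.

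Several of the ideas are borrowed. Cycling at widely separated speeds is due to J.~Feldman \cite{Fe76}, and Lemma~\ref{lem:feldman} is a version of his estimate. Approximating a Kakutani equivalence by a finite code comes from \cite{ORW82}, and the principle that fast cycles cannot be coded into slow ones underlies the coding lemma of \cite{GK25}. The base flow is a $C^\infty$ variant of Fayad's, and mixing comes from shearing, as in \cite{Ko75,Ma77,Fa02}. Placing a $\T^2$ fiber over that flow follows \cite{GKM}, which also records A.~Kanigowski's observation that ergodicity suffices for mixing in the product case. The smoothing is the method of D.~Anosov and A.~Katok \cite{AK70}; compare \cite{Be15,FW19}. Building examples by permuting the coordinates of an infinite product goes back to Rudolph \cite{Ru79}. Graph isomorphism has served before as a benchmark in dynamics \cite{FG22,Fo22}, and to our knowledge Foreman has announced a reduction of it to isomorphism of ergodic systems.

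\section{Statements of Main Results}

Let $\ZM\subset\mathcal X$ be the set of mixing automorphisms of entropy zero, and let $\lambda_k$ be Lebesgue measure on $\T^k=\R^k/\Z^k$. Let $\ZM^\infty$ be the set of mixing elements of $\Diff(\T^5,\lambda_5)$ of entropy zero, with the $C^\infty$ topology. These are the two main theorems of \cite{GKM}.

\begin{thm}\label{thm:auto}
Isomorphism and Kakutani equivalence are complete analytic subsets of $\ZM\times\ZM$. Hence neither is Borel.
\end{thm}

\begin{thm}\label{thm:smooth}
Isomorphism and Kakutani equivalence are complete analytic subsets of $\ZM^\infty\times\ZM^\infty$. Hence neither is Borel.
\end{thm}

We derive both from a stronger statement. Let $[\N]^2$ be the set of two-element subsets of $\N=\{1,2,\dots\}$. A graph is a subset of $[\N]^2$, and the graphs form a Cantor space $\mathcal G$.

\begin{thm}\label{thm:reduction}
There is a continuous map $\mathcal G\to\ZM^\infty$, $E\mapsto T_E$, such that
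\[
E\text{ and }E'\text{ are isomorphic graphs}\iff T_E\cong T_{E'}\iff T_E\sim T_{E'} .
\]
\end{thm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Reductions}
An analytic subset of a Polish space is \emph{complete analytic} if every analytic subset of a zero-dimensional Polish space is its preimage under a continuous map. Allowing Borel maps gives the same notion \cite{Ke97}. Such a set is not Borel. By a theorem of H.~Friedman and L.~Stanley \cite{FS89}, the set of isomorphic pairs in $\mathcal G\times\mathcal G$ is complete analytic.

\begin{proof}[Proof of Theorems \ref{thm:auto} and \ref{thm:smooth} from Theorem \ref{thm:reduction}]
We may take $(\T^5,\lambda_5)$ as the underlying probability space. The inclusion of $\Diff(\T^5,\lambda_5)$ in $\mathcal X$ is continuous, and $\ZM$ is Borel. Both relations are analytic, since they arise from Borel conditions by quantifying over a conjugacy and, for $\sim$, two measurable sets (see \cite[Sect.~3.2]{GKK}). The map $(E,E')\mapsto(T_E,T_{E'})$ reduces graph isomorphism continuously to each of the four sets.
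\end{proof}

\subsection{Standard tools}
Besides the ergodic theorem, Kac's formula, and the Borel--Cantelli lemma, we use the following.
\begin{itemize}
\item (Hewitt--Savage \cite{HS55}.) A measurable function of an i.i.d.\ sequence that is invariant under all transpositions is almost surely constant.
\item (Abramov \cite{Ab59}.) A special flow over a zero-entropy automorphism has entropy zero.
\item (Abramov--Rokhlin \cite{AR62}.) If $F$ is a skew product over $(U,\mu_0)$ whose fiber maps are automorphisms of $(\Omega,\nu)$, then
\[
h(F)=h(U)+\sup_{\mathcal P}\lim_{L\to\infty}\frac1L\int H_\nu(\mathcal P_{p,L})\,d\mu_0(p).
\]
Here $\mathcal P$ ranges over the finite partitions of $\Omega$, and $\mathcal P_{p,L}$ partitions the fiber over $p$ according to $\mathcal P$-names of length $L$.
\item (Moser \cite{Mo65}.) A probability measure on $\T^3$ with smooth positive density is carried to $\lambda_3$ by a $C^\infty$ diffeomorphism.
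\end{itemize}

For finite strings $a,b$, let $\lcs(a,b)$ be the length of a longest common subsequence. The number of insertions and deletions needed to change $a$ into $b$ is
\[
\ed(a,b)=|a|+|b|-2\lcs(a,b).
\]
This unnormalized form of Feldman's $\overline f$ is a metric, and it is subadditive under concatenation.

A \emph{grid permutation} is a map of $\T^2=[0,1)^2$ that permutes, by translations, the cells of a finite grid of congruent rectangles.

\subsection{$\Gamma$-systems}
Given integers $N_n\ge100\cdot2^n$, put
\[
Q_n=N_1\cdots N_n,\qquad \Gamma_n=(Q_n^{-1}\Z)/\Z,\qquad \Gamma=\bigcup_n\Gamma_n\subset\T .
\]
The $n$th \emph{digit} of $y\in\T$ is $j_n(y)=\lfloor Q_ny\rfloor\bmod N_n\in\{0,\dots,N_n-1\}$. Two points differ by an element of $\Gamma_n$ exactly when all their digits after the $n$th agree. Adding $1/Q_n$ raises the $n$th digit by one modulo $N_n$.

\begin{defn}
A \emph{$\Gamma$-space} is a standard Borel space $\Omega$ with a Borel action of $\Gamma$ and a Borel map $y:\Omega\to\T$ such that $y(\gamma\omega)=y(\omega)+\gamma$. A \emph{$\Gamma$-system} is a $\Gamma$-space with an invariant probability measure $\nu$. An \emph{isomorphism} of $\Gamma$-systems is an isomorphism of measure spaces that commutes with $\Gamma$ and preserves $y$.
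\end{defn}

We write $S_n$ for the action of $1/Q_n$, and $j_n(\omega)$ for $j_n(y(\omega))$.

\section{Proof of Main Results}

\subsection{Encoding graphs}

\begin{prop}\label{prop:graphs}
For a suitable sequence $(N_n)$ there are ergodic $\Gamma$-systems $\Omega^E$, $E\in\mathcal G$, on $(\T^2,\lambda_2)$, with $y$ the first coordinate, such that:
\begin{itemize}
\item[(i)] $\Omega^E$ and $\Omega^{E'}$ are isomorphic if and only if $E$ and $E'$ are;
\item[(ii)] $S_n$ is a grid permutation that depends only on the restriction of $E$ to $\{1,\dots,n\}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: actions of a locally finite group.}
Let $I=\N\sqcup[\N]^2$. Give the compact rings $K=\mathbb F_2^I$ and $Z=K^{\N}$ their Haar measures. Define $\Lambda_E:K\to K$ by
\[
(\Lambda_Ea)_v=0,\qquad
(\Lambda_Ea)_{\{v,w\}}=\begin{cases}a_va_w&\text{if }\{v,w\}\in E,\\ a_v+a_w&\text{otherwise.}\end{cases}
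\]
A \emph{gate} is one of the following measure-preserving involutions of $Z$: a transposition of two entries of $z=(z_1,z_2,\dots)$, or the replacement of $z_1$ by
\[
z_1+z_2,\qquad z_1+z_2z_3,\qquad\text{or}\qquad z_1+\Lambda_Ez_2 .
\]
Let $G$ be the group of words in the gates, where two words are identified if they define the same map for every $E$. Each graph gives an action of $G$ on $Z$.

Let $G_n$ be generated by the gates that involve only $z_1,\dots,z_{n+5}$. A word computes the output bits indexed by $v,w,\{v,w\}$ from the input bits with those indices, by a rule that depends only on whether $\{v,w\}$ is an edge. An element of $G_n$ is thus determined by two permutations of $\mathbb F_2^{3(n+5)}$, so $G_n$ is finite. We take $N_n=|G_n|\ge(n+5)!\ge100\cdot 2^n$.

An isomorphism of graphs permutes $I$ and thereby conjugates the two $G$-actions. Conversely, let $\Psi$ be an automorphism of the measure space $Z$ that conjugates the action for $E$ to the action for $E'$. The first entry of $\Psi(z)$ is invariant under transpositions of $z_2,z_3,\dots$, so by the Hewitt--Savage law it is a function $\psi(z_1)$. Hence $\Psi(z)=(\psi(z_k))_k$. The same holds for $\Psi^{-1}$, so $\psi$ is an automorphism of the measure space $K$.

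The additive gate gives $\psi(a+b)=\psi(a)+\psi(b)$ almost everywhere. Comparing Fourier coefficients shows that each $(-1)^{\psi_i}$, $i\in I$, agrees almost everywhere with a character. We may therefore assume that each $\psi_i$ is a nonempty finite sum of coordinates. By continuity, the other two gates give
\[
\psi(bc)=\psi(b)\psi(c)\qquad\text{and}\qquad\psi\circ\Lambda_E=\Lambda_{E'}\circ\psi
\]
everywhere. The first identity, applied to distinct unit vectors, shows that each sum has just one term. So $\psi$ comes from a permutation of $I$. Now the vertices are the indices at which $\Lambda_E$ vanishes identically. The coordinate $\{v,w\}$ of $\Lambda_E$ depends exactly on $a_v$ and $a_w$, and it is additive exactly when $\{v,w\}\notin E$. By the second identity, the permutation restricts to an isomorphism of the graphs.

\emph{Step 2: passing to $\Gamma$.}
Identify the possible $n$th digits with the elements of $G_n$, and put $\pi_n(y)=j_1(y)\cdots j_n(y)\in G_n$. Let $\gamma\in\Gamma_n$ act on $\T\times Z$ by
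\begin{equation}\label{eq:action}
\gamma(y,z)=\bigl(y+\gamma,\ \pi_n(y+\gamma)\pi_n(y)^{-1}z\bigr).
\end{equation}
The formula is unchanged when $n$ increases, so it defines a $\Gamma$-system. Isomorphic $G$-actions give isomorphic systems.

Fix $g\in G$. For large $n$, let $\sigma_ny$ be obtained from $y$ by changing the $n$th digit so that $\pi_n(\sigma_ny)=g\pi_n(y)$. The element $\sigma_ny-y$ of $\Gamma$ sends $(y,z)$ to $(\sigma_ny,gz)$. The maps $\sigma_n$ preserve $\lambda_1$ and tend uniformly to the identity. Hence $f\circ\sigma_n\to f$ in measure for every measurable map $f$ from $\T$ to a separable metric space.

An invariant function $f\in L^2(\T\times Z)$ satisfies $f(\sigma_ny,gz)=f(y,z)$, and in the limit $f(y,gz)=f(y,z)$. By the Hewitt--Savage law $f$ depends only on $y$, and it is constant because $\Gamma$ is dense. So the system is ergodic. In the same way, an isomorphism $(y,z)\mapsto(y,\Psi_yz)$ between two such systems satisfies $\Psi_{\sigma_ny}\,g=g\Psi_y$, and in the limit $\Psi_yg=g\Psi_y$. Thus almost every $\Psi_y$ conjugates the $G$-actions, and (i) holds for these systems.

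\emph{Step 3: a model that satisfies (ii).}
Let $I_n\subset I$ consist of $1,\dots,n$ and the pairs formed from them. For $g\in G$, let $g^{[n]}$ act as $g$ on the bits with index in $I_n$ and fix the other bits. Define $\Omega^E$ by \eqref{eq:action}, with $\pi_n$ replaced by $\pi_n^*(y)=j_1(y)^{[1]}\cdots j_n(y)^{[n]}$.

All these maps induce measure-preserving bijections of each quotient $(\mathbb F_2^{I_k})^{\N}$ of $Z$. On that quotient, $\pi_n^*(y)\pi_n(y)^{-1}$ does not depend on $n\ge k$. So these maps converge to a measure-preserving bijection $b(y)$ of $Z$, and $(y,z)\mapsto(y,b(y)z)$ carries the system of Step~2 to $\Omega^E$.

In $\Omega^E$, the map $S_n$ changes only a fixed finite set of bits of $z$. The change is determined by those bits, the first $n$ digits of $y$, and the restriction of $E$ to $\{1,\dots,n\}$. Listing all bits of $z$ as the binary digits of a point of $\T$ gives (ii).
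\end{proof}

\subsection{A class of mixing flows}\label{subsec:mixing}
For $m\ge1$ let $q_m=2^{(m+2)!}$ and $a_m=q_{m+1}^{-1/3}$. Put
\[
\alpha=\sum_{m\text{ odd}}q_m^{-1},\qquad \alpha'=\sum_{m\text{ even}}q_m^{-1},\qquad \vv=(\alpha,\alpha',1).
\]
The linear flow $p\mapsto p+u\vv$ on $\T^3$ is ergodic. Indeed, suppose that $k\alpha+k'\alpha'\in\Z$ with $k,k'\in\Z$. Multiplication by $q_m$ shows that all sufficiently late tails of the series for $k\alpha+k'\alpha'$ vanish, so $k=k'=0$.

Define $\theta_m:\T^3\to\T$ by
\[
\theta_m(p)=\begin{cases}q_mp_1-\lfloor q_m\alpha\rfloor p_3&\text{for odd }m,\\ q_mp_2-\lfloor q_m\alpha'\rfloor p_3&\text{for even }m.\end{cases}
\]
These angles move very slowly:
\[
\theta_m(p+u\vv)=\theta_m(p)+u\varepsilon_m,\qquad q_m/q_{m+2}\le\varepsilon_m\le2q_m/q_{m+2}.
\]
The function $\rho=1+\sum_ma_m\cos2\pi\theta_m$ is $C^\infty$ and takes values in $[0.99,1.01]$. Put
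\[
\mu_0=\rho\lambda_3,\qquad \tau(p,u)=\int_0^u\rho(p+w\vv)\,dw .
\]
The flow $U_t$ of the vector field $\vv/\rho$ preserves $\mu_0$. It is a special flow over a translation of $\T^2$, so its entropy is zero.

We now build extensions of $U_t$. Let $(\Omega,\nu)$ be a standard probability space. Write $x=(p,\omega)$ for points of $X=\T^3\times\Omega$, and put $\mu=\mu_0\times\nu$ and $R_u(p,\omega)=(p+u\vv,\omega)$. Suppose we are given positive integers $m_1<m_2<\cdots$ and $K_n\le m_n$, together with $\nu$-preserving Borel bijections $g_{n,\theta}$ of $\Omega$, for $\theta\in\T$, that are constant in $\theta$ on each arc $[i/K_n,(i+1)/K_n)$. Set
\[
h_n(p,\omega)=(p,g_{n,\theta_{m_n}(p)}\omega),\qquad H_n=h_1\circ\dots\circ h_n,\qquad H_0=\id .
\]
Call the arc that contains $\theta_{m_n}(p)$ the \emph{$n$-arc} of $p$. An \emph{$n$-jump} is a time at which the $n$-arc changes along an orbit. For either flow on $\T^3$, and for either measure $\lambda_3$ or $\mu_0$,
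\begin{equation}\label{eq:jump}
\operatorname{Prob}(\text{there is an $n$-jump in a given interval of length }t)\le2tK_n\varepsilon_{m_n}.
\end{equation}
This bound is summable in $n$, and $h_n$ commutes with $R_u$ as long as no $n$-jump occurs. So for $p$ in an invariant set of full measure, and for all $\omega$ and $u$, the sequence in
\[
\Phi_u(x)=\lim_{n\to\infty}H_nR_uH_n^{-1}(x)
\]
is eventually constant. Its $n$th term equals the limit if no $k$-jump with $k>n$ occurs between times $0$ and $u$. The flow $\Phi_u$ preserves $\lambda_3\times\nu$. Its time change
\[
F_{\tau(p,u)}(x)=\Phi_u(x)
\]
preserves $\mu$ and is a skew product over $U_t$. We write $F=F_1$ and $U=U_1$.

\begin{prop}\label{prop:mixing}
If the flow $F_t$ is ergodic, then it is mixing. In particular, taking $\Omega$ to be a point, $U_t$ is mixing.
\end{prop}

\begin{proof}
We show that $F_t$ turns a tiny transverse displacement into a displacement along the flow. Limits are taken as $t\to\infty$. Define $m$ by $q_{m+1}^{1/2}\le t<q_{m+2}^{1/2}$, so that $a_mt\ge q_{m+1}^{1/6}$ and $t\varepsilon_m\to0$. Let $e=(1,0,0)$ if $m$ is odd and $e=(0,1,0)$ if $m$ is even. Fix $r>0$ and put
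\[
s=\frac{r}{2\pi a_mq_mt},\qquad V(p,\omega)=(p+se,\omega),\qquad \sigma(x)=\sin2\pi\theta_m(p).
\]
Then $m^2q_ms\to0$. Let $u=u(p,t)$ solve $\tau(p,u)=t$, so that $F_tx=\Phi_ux$. Each cosine in $\rho$ has bounded integrals along orbits, so $u/t\to1$ uniformly in $p$.

Differentiating in $p$ with $u$ held fixed gives
\[
\partial_e\tau(p,u)=-2\pi\sum_{k\equiv m\ (\mathrm{mod}\ 2)}a_kq_k\int_0^u\sin2\pi(\theta_k(p)+w\varepsilon_k)\,dw .
\]
The terms with $k\le m-2$ total at most $\sum2a_kq_k/\varepsilon_k\le q_m$ in absolute value. Those with $k>m$ total at most $4\pi t\sum_{k>m}a_kq_k$, where $a_kq_k=q_k^{-k/3}$. Both bounds are $o(a_mq_mt)$. On the whole segment from $p$ to $p+se$, the term $k=m$ equals $-2\pi a_mq_mt\,(\sigma(x)+o(1))$. Hence, uniformly in $p$,
\begin{equation}\label{eq:shear}
\tau(p+se,u)=t-r\sigma(x)+o(1).
\end{equation}

We claim that $\Phi_uVx=V\Phi_ux$ with probability tending to one. Let $n$ be the number of indices $k$ with $m_k\le m+1$. By \eqref{eq:jump}, the probability that $p$ or $p+se$ has a $k$-jump with $k>n$ before time $2t$ is $O(t\sum_{l\ge m+2}l\varepsilon_l)=o(1)$. Outside this event, $\Phi_u=H_nR_uH_n^{-1}$ at both $x$ and $Vx$. For $k\le n$, translation by $se$ moves $\theta_{m_k}$ by at most $q_ms$, since it does not move $\theta_{m+1}$. So the probability that it changes one of the first $n$ arcs of $p$, or of $p+u\vv=U_tp$, is $O(m^2q_ms)=o(1)$. This proves the claim. Together with \eqref{eq:shear} it gives, with probability tending to one,
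\begin{equation}\label{eq:slide}
F_tVx=F_{r\sigma(x)+o(1)}VF_tx .
\end{equation}

Let $f$ be bounded and uniformly Lipschitz along the flow, with $\int f\,d\mu=0$. Such functions are dense among those of mean zero in $L^2(\mu)$. Translations act continuously on $L^1$, so a finite net in $[-r,r]$ shows that $\sup_{|b|\le r}|f\circ F_b\circ V-f\circ F_b|\to0$ in measure. Let $\zeta$ be any bounded measurable function. Substituting $Vx$ for $x$, and using \eqref{eq:slide} and $(\zeta\rho)\circ V\to\zeta\rho$ in $L^1$, we get
\[
\int f(F_tx)\zeta(x)\,d\mu=\int f(F_{r\sigma(x)}F_tx)\zeta(x)\,d\mu+o(1).
\]
Average over $r\in[0,M^2]$, and treat the set where $|\sigma|<1/M$ separately. By bounded convergence,
\[
\limsup_{t\to\infty}\Bigl|\int (f\circ F_t)\,\zeta\,d\mu\Bigr|
\le\|\zeta\|_\infty\int\sup_{|L|\ge M}\Bigl|\frac1L\int_0^Lf\circ F_b\,db\Bigr|\,d\mu+O(1/M).
\]
By the ergodic theorem, the right side tends to zero as $M\to\infty$.
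\end{proof}

\subsection{From $\Gamma$-systems to automorphisms}\label{subsec:construction}
For a $\Gamma$-space $\Omega$ we apply the preceding construction with
\begin{equation}\label{eq:g}
g_{n,\theta}(\omega)=S_n^{\lfloor Q_n^{2j+1}\theta\rfloor}(\omega),\quad\text{where }j=j_{n+1}(\omega),\qquad K_n=Q_n^{2N_{n+1}} .
\end{equation}
Since $S_n^{Q_n}=\id$ and $S_n$ preserves $j_{n+1}$, this is a well-defined bijection that preserves every $\Gamma$-invariant measure. The map $F$ does not depend on a choice of $\nu$, and it moves the fiber coordinate within its $\Gamma$-orbit.

The integers $m_n$ are chosen inductively and do not depend on $\Omega$. Write $D_n=1/\varepsilon_{m_n}$ and $D_0=1$. Given $m_1,\dots,m_{n-1}$, let $L_n=\lceil nD_{n-1}\rceil$. Let $\mathcal B_n$ be the finite partition of $\T^3$ that records, for each $0\le i<L_n$, the dyadic cube of side $2^{-n}$ containing $U^ip$ and the $k$-arcs of $U^ip$ for $k<n$. Since $U$ is ergodic, there is an integer $\ell_n\ge L_n$ such that
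\begin{equation}\label{eq:ell}
\sum_{B\in\mathcal B_n}\Bigl|\frac{\#\{0\le i<\ell_n:U^ip\in B\}}{\ell_n}-\mu_0(B)\Bigr|<2^{-n}
\end{equation}
for all $p$ outside a set of measure $2^{-n}$. Now take any $m_n>\max(m_{n-1},K_n)$ so large that
\begin{equation}\label{eq:m}
D_n/K_n\ge N_n\ell_n .
\end{equation}
One more lower bound on $m_n$ will be imposed in Subsection~\ref{subsec:smooth}. Note that $\ell_n\le D_n\le\ell_{n+1}$.

Let $\omega_n(x)$ be the fiber coordinate of $H_n^{-1}x$, and write $j_n(x)=j_n(\omega)$ for $x=(p,\omega)$. Then
\[
\omega_{n-1}(x)=g_{n,\theta_{m_n}(p)}\,\omega_n(x),\qquad \omega_n(x)\in\Gamma_n\omega,\qquad j_n(x)=j_n(\omega_{n-1}(x)).
\]
Call a Borel function on $X$ \emph{$n$-local} if it depends only on $\omega_{n-1}(x)$ and on the atom of $\mathcal B_n$ containing $p$. For bounded $f$ on $X$, put
\[
\EE_nf(\omega)=\int f(H_{n-1}(p,\omega))\,d\mu_0(p).
\]
We will use three properties of the orbits.

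\begin{itemize}
\item[(P1)] For almost every $p$, all large $n$, and every $\omega$, the point $\omega_{n-1}(F_tx)$ is constant for $0\le t\le n\ell_n$.
\item[(P2)] For almost every $p$, all large $n$, every $\omega$, and every $n$-local $f:X\to[0,1]$,
\[
\Bigl|\frac1{\ell_n}\sum_{i=0}^{\ell_n-1}f(F^ix)-\EE_nf(\omega_{n-1}(x))\Bigr|\le2^{-n}.
\]
\item[(P3)] On a segment of a flow orbit where $\omega_n$ is constant, $j_{n+1}$ has a constant value $j$. Put $d=d_{n,j}=D_nQ_n^{-2j-1}$. The integer times in the segment split into consecutive \emph{runs}, during each of which $\omega_{n-1}$ is constant. From one run to the next, $\omega_{n-1}$ is replaced by $S_n\omega_{n-1}$, so $j_n$ increases by one modulo $N_n$. Every run has length at most $2d$, and all but the first and last have length at least $d/2$.
\end{itemize}

By \eqref{eq:jump} and \eqref{eq:m}, the probability of a $k$-jump with $k\ge n$ before time $n\ell_n$ is at most $2n\sum_{k\ge n}1/N_k$. This is summable, which gives (P1). Property (P2) follows from (P1), \eqref{eq:ell}, and the Borel--Cantelli lemma. Property (P3) holds because the exponent in \eqref{eq:g} increases by one every $d$ units of $\Phi$-time, and $0.99\le\rho\le1.01$. We also record that
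\begin{equation}\label{eq:scales}
N_nD_{n-1}\le d_{n,j}\le D_n/Q_n,\qquad d_{n,j}\le d_{n,j'}/Q_n^2\quad\text{if }j>j'.
\end{equation}

The next lemma gives ergodicity now, and it will give the isomorphism of $\Gamma$-systems later.

\begin{lem}\label{lem:measures}
Let $\Omega$ be a $\Gamma$-space, and let $\xi$ be an $F$-invariant probability measure on $\T^3\times\Omega$ with marginals $\mu_0$ and $\xi_0$. Then $\xi_0$ is $\Gamma$-invariant and $\xi=\mu_0\times\xi_0$.
\end{lem}

\begin{proof}
Let $f$ be the indicator of $C\times B$, where $C$ is a dyadic cube and $B\subset\Omega$ is Borel. For large $n$, the function $f$ is $n$-local and $f'=(\EE_nf)\circ\omega_{n-1}$ is $(n+1)$-local. The exceptional sets in (P2) depend only on $p$, so we may integrate (P2) against $\xi$. Doing so for $f$ and then for $f'$ gives
\[
\xi(C\times B)=\int f'\,d\xi+o(1)=\int(\EE_{n+1}f')\circ\omega_n\,d\xi+o(1),
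\]
where $\EE_{n+1}f'(\omega)=\int\EE_nf(g_{n,\theta_{m_n}(p)}\omega)\,d\mu_0(p)$.

No $\theta_k$ with $k\ne m$ is an integer multiple of $\theta_m$, because $q_k$ increases and $\varepsilon_k$ decreases with $k$. So the law of $\theta_m$ under $\mu_0$ has density $1+a_m\cos2\pi\theta$, which tends uniformly to $1$. For uniformly distributed $\theta$, the point $g_{n,\theta}\omega$ is uniformly distributed on $\Gamma_n\omega$. Thus, up to a uniform $o(1)$, $\EE_{n+1}f'(\omega)$ is the average of $\EE_nf$ over $\Gamma_n\omega$. The fiber maps of $H_{n-1}$ permute this orbit, so that average is $\mu_0(C)$ times the average of $1_B$ over $\Gamma_n\omega$. Since $\Gamma_n\omega_n(x)=\Gamma_n\omega$, we obtain
\[
\xi(C\times B)=\mu_0(C)\lim_{n\to\infty}\frac1{Q_n}\sum_{\gamma\in\Gamma_n}\xi_0(\gamma B).
\]
Taking $C=\T^3$ shows that the limit is $\xi_0(B)$. The limit is also unchanged when $B$ is translated by an element of $\Gamma$. Both assertions follow.
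\end{proof}

\begin{cor}\label{cor:ZM}
If $(\Omega,\nu)$ is an ergodic $\Gamma$-system, then $(F,\mu)$ is mixing and has entropy zero.
\end{cor}

\begin{proof}
Let $\xi$ be the normalized restriction of $\mu$ to an $F$-invariant set of positive measure. Its first marginal is $\mu_0$, because $U$ is ergodic. By Lemma~\ref{lem:measures}, $\xi=\mu_0\times\xi_0$ with $\xi_0\ll\nu$ invariant, so $\xi=\mu$. Thus $F$ is ergodic, and it is mixing by Proposition~\ref{prop:mixing}.

Let $\mathcal P$ be a finite partition of $\Omega$. By (P1), for almost every $p$ and large $n$, the $\mathcal P$-name of length $L_n$ of a point $x$ over $p$ is determined by the atom of $\bigvee_{\gamma\in\Gamma_{n-1}}\gamma\mathcal P$ containing $\omega_{n-1}(x)$. So $H_\nu(\mathcal P_{p,L_n})\le Q_{n-1}\log|\mathcal P|=o(L_n)$. Bounded convergence and the Abramov--Rokhlin formula give $h(F)=h(U)=0$.
\end{proof}

\subsection{Recovering the $\Gamma$-system from the Kakutani class}
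An \emph{$n$-string} is a string $(j_1(F^ix))_{0\le i\le k}$ such that $\omega_{n-1}(F_tx)$ is constant for $0\le t\le k$. We say that it has \emph{type} $j_n(x)$. A substring of an $n$-string is an $n$-string of the same type.

\begin{lem}\label{lem:feldman}
If $a$ and $a'$ are $n$-strings of different types, then
\[
\ed(a,a')\ge\tfrac45(|a|+|a'|)-2D_{n-1}.
\]
\end{lem}

\begin{proof}
Put $c_n=\sum_{k<n}10/N_k\le1/10$. We prove by induction that
\[
\lcs(a,a')\le c_n(|a|+|a'|)+D_{n-1}.
\]
For $n=1$ the two strings have no symbol in common.

Let $a,a'$ be $(n+1)$-strings of different types, and put $\Sigma=|a|+|a'|$. By (P3) they split into runs, which are $n$-strings. By \eqref{eq:scales} we may assume that their run parameters $d,d'$ satisfy $d\le d'/Q_n^2$. They have at most $2|a|/d+2$ and $2|a'|/d'+2$ runs, respectively. Fix an order-preserving matching of equal symbols, and group the matched pairs according to the two runs that they join. Because the matching preserves order, there are at most $2\Sigma/d+4$ groups, and different groups span disjoint substrings of both $a$ and $a'$.

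By the induction hypothesis and \eqref{eq:scales}, the number of pairs joining runs of different types is at most
\[
c_n\Sigma+D_{n-1}(2\Sigma/d+4)\le(c_n+2/N_n)\Sigma+4d .
\]

To count the remaining pairs, fix a run of $a'$, say of type $j$. Its partners span a substring $b$ of $a$. If $b$ meets $k\ge1$ runs of type $j$, then it contains $(k-1)(N_n-1)$ complete runs of other types, so $|b|\ge(k-1)N_nd/4$. Hence at most $2dk\le2d+8|b|/N_n$ positions of $b$ lie in runs of type $j$. Different runs of $a'$ give disjoint substrings $b$. So the number of pairs joining runs of the same type is at most
\[
2d(2|a'|/d'+2)+8|a|/N_n\le8\Sigma/N_n+4d .
\]
Adding the two bounds and using $8d\le D_n$ completes the induction.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $F$ and $F'$ be built from ergodic $\Gamma$-systems $(\Omega,\nu)$ and $(\Omega',\nu')$, using the same integers $m_n$. If the systems are isomorphic, then $F\cong F'$. If $F\sim F'$, then the systems are isomorphic.
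\end{prop}

\begin{proof}
An isomorphism of $\Gamma$-systems intertwines the maps \eqref{eq:g}, which proves the first assertion.

Now let $\varphi:A\to A'$ be an isomorphism between first return maps of $F$ and $F'$. Extend it to $X$ by $\varphi(x)=\varphi(F^kx)$, where $k\ge0$ is least with $F^kx\in A$. Preimages of null sets under $\varphi$ are null. Let $r(x)$ be the return time of $\varphi x$ to $A'$ if $x\in A$, and let $r(x)=0$ otherwise. Put $r_i(x)=\sum_{k<i}r(F^kx)$. By Kac's formula and the ergodic theorem, almost every $x$ satisfies
\begin{equation}\label{eq:phi}
\varphi(F^ix)=(F')^{r_i(x)}\varphi(x),\qquad r_i(x)/i\to\kappa:=\mu(A)/\mu'(A')\in(0,\infty).
\end{equation}
Below, \emph{eventually} means for almost every $x$ and all $n$ beyond a bound that depends on $x$.

\emph{Step 1: there are $n$-local functions $\psi_n$ such that eventually $j_n(\varphi x)=\psi_n(x)$.}
Let $w(x)$ be the string $(j_1((F')^k\varphi x))_{0\le k<r(x)}$, which may be empty. Its length is integrable. So there is a string-valued Borel function $\widetilde w$, depending only on $\omega$ and on the dyadic cube of some fixed size that contains $p$, such that
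\[
\int\ed(w,\widetilde w)\,d\mu<\kappa/10 .
\]
Let $C_n(x)$ be the concatenation of the strings $\widetilde w\bigl(H_{n-1}(U^ip,\omega_{n-1}(x))\bigr)$ for $0\le i<L_n$. This function is $n$-local for large $n$. By (P1), it eventually equals $\widetilde w(x)\cdots\widetilde w(F^{L_n-1}x)$. By the ergodic theorem, it is therefore eventually within distance $\kappa L_n/10$ of $w(x)\cdots w(F^{L_n-1}x)$. By \eqref{eq:phi} and (P1) for $F'$, the latter is eventually an $n$-string for $F'$ of type $j_n(\varphi x)$ and length at least $\kappa L_n/2$.

By Lemma~\ref{lem:feldman}, two $n$-strings of different types, each of length at least $\kappa L_n/2$, are at distance at least $\frac45\kappa L_n-2D_{n-1}$. This exceeds $\kappa L_n/5$ for large $n$. Hence all such strings within $\kappa L_n/10$ of $C_n(x)$ have the same type. Let $\psi_n(x)$ be this type, or $0$ if there is no such string.

\emph{Step 2: there are functions $\chi_n$ on $\Omega$ such that eventually $j_n(\varphi x)=\chi_n(\omega_{n-1}(x))$.}
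Choose a set of measure greater than $0.99$ on which the identity of Step~1 holds for all $n$ beyond one fixed bound. Eventually, at least nine tenths of the points $F^ix$, $0\le i<\ell_n$, lie in this set. By \eqref{eq:phi} and (P1) for $F'$, eventually $j_n(\varphi F^ix)=j_n(\varphi x)$ for all $0\le i<\ell_n$. So (P2) shows that, eventually, the value $j=j_n(\varphi x)$ satisfies
\[
\EE_n1_{\{\psi_n=j\}}(\omega_{n-1}(x))>\tfrac12 .
\]
At a given point of $\Omega$, at most one $j$ satisfies this inequality. Let $\chi_n$ be that $j$, or $0$ if there is none.

\emph{Step 3: eventually $j_n(\varphi x)=j_n(x)$.}
Choose a set $Y$ with $\mu(Y)>0.99$ on which the identity of Step~2 holds for all $n$ beyond one fixed bound. Take a typical $x$ and a large $n$, and suppose that $j'=j_{n+1}(\varphi x)$ is smaller than $j=j_{n+1}(x)$. Then $d=d_{n,j}$ and $d'=d_{n,j'}$ satisfy $d'\ge Q_n^2d$. Consider the intervals of integers
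\[
W_1=[0,\lceil d'\rceil),\qquad W_2=[M,2M),\qquad\text{where }M=\lceil\sqrt{N_n}\,d'\rceil .
\]
We have $2M\le D_n\le\ell_{n+1}$. By (P1), $\omega_n$ is constant along the orbit of $x$ up to time $2M$, and along the orbit of $\varphi x$ up to time $3\kappa M$. So (P3) applies to both segments.

Let $W$ be $W_1$ or $W_2$. It contains at least $|W|/(2d)-2$ consecutive complete runs of $x$, and $|W|\ge Q_n^2d$. So each of the $Q_n$ points of $\Gamma_n\omega$ equals $\omega_{n-1}(F^ix)$ for at least $|W|/(8Q_n)$ times $i\in W$. By the ergodic theorem, fewer than $|W|/16$ times $i\in W$ have $F^ix\notin Y$. Thus more than half of the $Q_n$ points occur at times $i\in W$ with $F^ix\in Y$. Some point therefore occurs at such times $i_1\in W_1$ and $i_2\in W_2$, and Step~2 gives
\[
j_n(\varphi F^{i_1}x)=j_n(\varphi F^{i_2}x).
\]
By \eqref{eq:phi}, these two points of the orbit of $\varphi x$ are between $\kappa M/2$ and $3\kappa M$ steps apart. For large $n$,
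\[
2d'<\kappa M/2\qquad\text{and}\qquad3\kappa M<(N_n-1)d'/2 .
\]
So the points are too far apart to lie in the same run, and too close for $j_n$ to have completed a cycle between them. This contradicts (P3).

Hence eventually $j_n(\varphi x)\ge j_n(x)$. The same argument for $\varphi^{-1}:A'\to A$ gives equality on $A$. Equality extends to $X$ because $F$ changes only finitely many digits.

\emph{Step 4: the isomorphism.}
By Step~3, for almost every $x=(p,\omega)$ the $\Gamma$-orbit of the fiber coordinate of $\varphi x$ contains a unique point $\Psi(x)$ with $y(\Psi(x))=y(\omega)$. If $Fx=(Up,\gamma\omega)$, then \eqref{eq:phi} and uniqueness give $\Psi(Fx)=\gamma\Psi(x)$.

Consider the $\Gamma$-space $\widehat\Omega=\{(\omega,\omega')\in\Omega\times\Omega':y(\omega)=y(\omega')\}$ with the diagonal action, and the map $\widehat F$ built from it. By \eqref{eq:g}, the element $\gamma$ above depends only on $p$ and $y(\omega)$, in the same way for every $\Gamma$-space. So the image of $\mu$ under $x\mapsto(p,\omega,\Psi(x))$ is $\widehat F$-invariant. By Lemma~\ref{lem:measures}, the pair $(\omega,\Psi(x))$ is independent of $p$ and has a $\Gamma$-invariant law. This means that $\Psi(x)=\Psi_0(\omega)$ almost everywhere, for an equivariant map $\Psi_0:\Omega\to\Omega'$ that preserves $y$.

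The $\Gamma$-saturation of a null set is null, and so is its preimage under $\varphi$. Hence $(\Psi_0)_*\nu\ll\nu'$, and ergodicity gives $(\Psi_0)_*\nu=\nu'$. Construct $\Psi_0':\Omega'\to\Omega$ from $\varphi^{-1}$ in the same way. For almost every $(p,\omega)\in A$, the point $\Psi_0'\Psi_0(\omega)$ lies in $\Gamma\omega$ and has the same $y$-coordinate as $\omega$, so it equals $\omega$. By ergodicity $\Psi_0'\Psi_0=\id$ almost everywhere. Likewise $\Psi_0\Psi_0'=\id$, and $\Psi_0$ is an isomorphism.
\end{proof}

\subsection{Smoothing, and proof of Theorem \ref{thm:reduction}}\label{subsec:smooth}

\begin{lem}\label{lem:smooth}
Let $g_\theta$, $\theta\in\T$, be grid permutations that are constant in $\theta$ on each of finitely many arcs covering $\T$, and let $\eta>0$. There are $\widetilde g_\theta\in\Diff(\T^2,\lambda_2)$, jointly smooth in $(\theta,\omega)\in\T\times\T^2$, such that $\widetilde g_\theta(\omega)=g_\theta(\omega)$ outside a set of measure $\eta$.
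\end{lem}

\begin{proof}
It suffices to show that a grid permutation agrees, off a set of arbitrarily small measure, with the end of a smooth area-preserving isotopy from the identity. We can then run the isotopy forward near the beginning of each arc and backward near its end.

This property is preserved by composition. A grid permutation is a product of transpositions of adjacent cells. Such a transposition is the half-turn of the union of the two cells, followed by the half-turn of each cell. So we need only treat the half-turn of one rectangle, which in affine coordinates is $-\id$ on $[-1,1]^2$.

Let $B(z)=(z_1^{2k}+z_2^{2k})^{1/k}$. This function is even and homogeneous of degree two. Hence all nonzero orbits of its Hamiltonian flow have the same period, and the flow at half that period is $-\id$. Multiply the Hamiltonian vector field by $\beta(B)$, where $\beta$ is smooth, compactly supported in $(0,1)$, and equal to $1$ on $[1/k,1-1/k]$. The new field is smooth, divergence-free, and supported inside the square. For large $k$, the set $\{1/k\le B\le1-1/k\}$ fills nearly all of the square.
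\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Let $F^E$ be the automorphism of $(\T^5,\mu)$, $\mu=\mu_0\times\lambda_2$, built from the system $\Omega^E$ of Proposition~\ref{prop:graphs}. By Corollary~\ref{cor:ZM}, it is mixing and has entropy zero. By Propositions~\ref{prop:graphs} and~\ref{prop:rigid}, the maps $F^E$ satisfy the equivalences in the theorem. It remains to find smooth models that depend continuously on $E$.

The maps $g_{n,\theta}$ in \eqref{eq:g} are grid permutations that depend only on the restriction of $E$ to $\{1,\dots,n\}$. For each of these finitely many restrictions, choose $\widetilde g_{n,\theta}$ by Lemma~\ref{lem:smooth} with $\eta=2^{-n}$. This choice precedes that of $m_n$. Define $\widetilde h_n$ and $\widetilde H_n$ from these maps as in Subsection~\ref{subsec:mixing}, and let $\mathcal V_n=(\widetilde H_n)_*(\vv,0)$. This is a divergence-free vector field on $\T^5$, and
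\[
\mathcal V_n-\mathcal V_{n-1}=\varepsilon_{m_n}\,(\widetilde H_{n-1})_*\Bigl(0,\ (\partial_\theta\widetilde g_{n,\theta})\circ\widetilde g_{n,\theta}^{\,-1}\big|_{\theta=\theta_{m_n}(p)}\Bigr).
\]
The $C^n$ norm of the right side is $O(\varepsilon_{m_n}q_{m_n}^n)$, with a constant that does not depend on $m_n$ or $E$. Since $\varepsilon_mq_m^n\to0$ as $m\to\infty$, we can choose $m_n$ in Subsection~\ref{subsec:construction} so large that this norm is less than $2^{-n}$ for every $E$.

Then $\mathcal V_n$ converges in $C^\infty$, uniformly in $E$, to a divergence-free field $\mathcal V^E$. Each $\mathcal V_n$ is locally constant in $E$, so $\mathcal V^E$ is continuous in $E$. The time-one map $\widetilde F^E$ of $\mathcal V^E/\rho$ is therefore a $C^\infty$ diffeomorphism that preserves $\mu$ and depends continuously on $E$.

We have
\[
\widetilde F^E=\lim_{n\to\infty}\widetilde H_n(U\times\id)\widetilde H_n^{-1},\qquad F^E=\lim_{n\to\infty}H_n(U\times\id)H_n^{-1}.
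\]
The first sequence converges everywhere, and the second is eventually constant at almost every point. The $n$th terms are conjugate by the $\mu$-preserving bijection $\Theta_n=\widetilde H_nH_n^{-1}$. The maps $\Theta_n$ and $\Theta_{n-1}$ differ on a set of Lebesgue measure at most $2^{-n}$, and so do their inverses. By the Borel--Cantelli lemma, $\Theta_n$ is eventually constant at almost every point, and its limit $\Theta$ is an automorphism of $(\T^5,\mu)$. Passing to the limit gives $\widetilde F^E\Theta=\Theta F^E$.

Finally, by Moser's theorem, fix a diffeomorphism $J$ of $\T^3$ with $J_*\mu_0=\lambda_3$. The maps
\[
T_E=(J\times\id)\circ\widetilde F^E\circ(J\times\id)^{-1}
\]
belong to $\Diff(\T^5,\lambda_5)$, depend continuously on $E$, and satisfy $T_E\cong F^E$.
\end{proof}

\end{document}
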